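\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the parameterized hardness of\\ {\sc Bandwidth} of caterpillars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Bodlaender's theorem that {\sc Bandwidth} is $W[t]$-hard for every $t$ on caterpillars with hair length at most three. The proof starts from weighted satisfiability of Boolean formulas and uses no other hardness result or gadget lemma. Its intermediate problem, {\sc Monotone Counters}, asks whether a few non-decreasing counters can pass a sequence of tests. We show that one such counter can certify the truth of a formula of any depth, so a single reduction serves for all $t$. We then translate counters directly into a caterpillar. The translation also recovers the known XNLP-hardness of the problem.
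\end{abstract}

\section{Introduction}

The {\sc Bandwidth} problem asks whether the vertices of a graph can be placed on distinct integers so that no edge is longer than a given bound $B$. It is NP-complete (Papadimitriou~\cite{Pap}), and Monien~\cite{Monien} showed that this holds already for caterpillars with hair length at most three. For hair length at most two, Assmann et al.~\cite{APSZ} gave a polynomial time algorithm.

In this paper, $B$ is the parameter. An algorithm of Saxe~\cite{Saxe} places the problem in XP. Hardness for all classes $W[t]$ was announced by Bodlaender, Fellows and Hallett~\cite{BFH}, and Dregi and Lokshtanov~\cite{DL} proved $W[1]$-hardness for trees of pathwidth two. Bodlaender~\cite{Bod} proved that {\sc Bandwidth} is $W[t]$-hard for all $t$, even for caterpillars with hair length at most three. His proof goes from $t$-normalized formulas to {\sc Weighted Path Emulation}, and from there to caterpillars with the help of a lemma of Monien. Bodlaender, Groenland, Nederlof and Swennenhuis~\cite{BGNS} strengthened the result to XNLP-completeness. They reach the emulation problem from cellular automata by way of chained satisfiability problems, and reuse the last reduction of~\cite{Bod}.

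We give a simpler proof of Bodlaender's theorem. Its only external ingredient is the completeness theorem of Downey and Fellows, which is also the starting point of~\cite{Bod}. There are three simplifications.
\begin{itemize}
\item A single non-decreasing pointer handles all disjunctions of the formula (Lemma~\ref{lem:pointer}). It replaces the nested intervals, anchors and level-dependent weights of~\cite{Bod}, and makes the reduction independent of $t$.
\item All parts of the caterpillar that run side by side advance by three edges per unit of distance, each in its own residue classes modulo $B$. A solution is then read off from a layout by rounding, and a layout is written down from a solution without greedy steps or error estimates.
\item We redistribute the leaves of Monien's turning point so that each distance from its center is taken by exactly $2B$ vertices. Its correctness then follows from a short count (Lemma~\ref{lem:turn}).
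\end{itemize}

Many of the ideas come from earlier work. The frame of the caterpillar (a barrier, a stretched floor, a turning point and a filler path) is that of~\cite{Bod}, which builds on~\cite{Monien}. Also from~\cite{Bod} are the encoding of weights by leaves, and the use of two sizes of heavy vertices to make a path run back and forth. Gates of the kind we use appear in~\cite{DL} and~\cite{Bod}. Our intermediate problem is a variant of the non-decreasing counter machines of~\cite{BGNS}. Representing a value by the shift of a chain is a known technique~\cite{BW,DL,BGNS}. The closest use of it is by Bodlaender and Mallem~\cite{BM}, who reduce counter machines to {\sc Shuffle Product} and {\sc Directed Bandwidth}. Repeating a test until the counters stand still is also standard, see~\cite{LMS,BM}. We have not found Lemma~\ref{lem:pointer} in the literature, although the relation between leaves that it uses is familiar from cographs~\cite{CLS}.

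Section~\ref{sec:def} contains the definitions. Section~\ref{sec:counters} reduces formulas to counters, and Section~\ref{sec:bw} reduces counters to caterpillars, which completes the proof. Section~\ref{sec:xnlp} derives XNLP-hardness, and Section~\ref{sec:concl} concludes.

\section{Definitions}
\label{sec:def}

We write $[n]=\{1,\ldots,n\}$, and $[x,y]$ for the set of integers from $x$ to $y$. A \emph{layout} of a graph $G$ is a bijection $g$ from its vertices to an interval of integers, called \emph{positions}. The \emph{length} of an edge $vw$ is $|g(v)-g(w)|$. The \emph{bandwidth} of a layout is its largest edge length, and the bandwidth of $G$ is the minimum of this over all layouts.

A \emph{caterpillar} is a tree that consists of a path, the \emph{spine}, and paths attached by one end to vertices of the spine, the \emph{hairs}. The length of a hair is its number of vertices outside the spine. A hair of length one attached to $v$ is called a \emph{leaf of $v$}.

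A \emph{formula} is built from literals with $\wedge$ and $\vee$. We use three parameterized problems.

\begin{verse}
{\sc Bandwidth}\\
{\bf Given:} A graph $G$ and an integer $B$.\\
{\bf Parameter:} $B$.\\
{\bf Question:} Does $G$ have a layout of bandwidth at most $B$?
\end{verse}

\begin{verse}
{\sc Monotone Counters}\\
{\bf Given:} Positive integers $K$ and $m$, and a set $A_{i,\tau}\subseteq[m]$ for each $i\in[K]$ and $\tau\in[m]$.\\
{\bf Parameter:} $K$.\\
{\bf Question:} Are there non-decreasing functions $x_1,\ldots,x_K\colon[m]\to[m]$ such that for each $\tau\in[m]$, at most one $i$ has $x_i(\tau)\in A_{i,\tau}$?
\end{verse}
We call the functions $x_i$ \emph{counters}, and the condition for $\tau$ the \emph{test} $\tau$.

\begin{verse}
{\sc Weighted Formula Satisfiability}\\
{\bf Given:} A formula $F$ and a positive integer $k$.\\
{\bf Parameter:} $k$.\\
{\bf Question:} Does $F$ have a satisfying assignment with exactly $k$ true variables?
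\end{verse}

\begin{theorem}[Downey and Fellows~\cite{DF}]
\label{thm:df}
For each $t\ge2$, {\sc Weighted Formula Satisfiability} is $W[t]$-complete when restricted to $t$-normalized formulas, that is, conjunctions of disjunctions of conjunctions \ldots\ of literals, with $t$ levels.
\end{theorem}

Since $W[1]\subseteq W[2]$, the unrestricted problem is $W[t]$-hard for all $t\ge1$.

\section{Hardness of {\sc Monotone Counters}}
\label{sec:counters}

\subsection{Intuition and techniques}

We use $k$ counters to name the true variables, and we visit the leaves of the formula from left to right, with one test per leaf. A false leaf is harmless if it lies below a disjunction whose other side is true. One further counter, the pointer, makes this excuse by pointing into that other side. The danger is that the two sides of a false disjunction excuse each other. For this the pointer would have to move backwards, which it cannot do.

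\subsection{Proof of hardness of {\sc Monotone Counters}}

Let $\Phi$ be a binary tree whose internal nodes are labeled $\wedge$ or $\vee$, with its leaves ordered from left to right. We say that leaf $\sigma$ \emph{excuses} leaf $\tau$ if their lowest common ancestor is a $\vee$-node.

\begin{lemma}
\label{lem:pointer}
Give each leaf of $\Phi$ a truth value. Then $\Phi$ evaluates to true if and only if there is a non-decreasing map $z$ from leaves to leaves such that $z(\tau)$ excuses $\tau$ for every false leaf $\tau$.
\end{lemma}

\begin{proof}
If $\Phi$ is true, we construct $z$ by induction. For a single leaf, take the identity. For $\Phi_1\wedge\Phi_2$, combine the maps for $\Phi_1$ and $\Phi_2$. For $\Phi_1\vee\Phi_2$ with $\Phi_1$ true, take the map for $\Phi_1$ and send all leaves of $\Phi_2$ to the last leaf of $\Phi_1$. The case that $\Phi_2$ is true is symmetric.

Now let $\Phi$ be false, and let $z$ be any non-decreasing map. We walk down from the root through false nodes. At a $\wedge$-node, we go to a false child. At a $\vee$-node, both children are false. As $z$ is non-decreasing, it cannot map both a leaf of the left subtree into the right subtree and a leaf of the right subtree into the left subtree. We enter a subtree that has no leaf mapped into the other one. The walk ends in a false leaf $\tau$, and by these choices the lowest common ancestor of $\tau$ and $z(\tau)$ is not a $\vee$-node.
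\end{proof}

\begin{theorem}
\label{thm:counters}
There is a polynomial time reduction from {\sc Weighted Formula Satisfiability} to {\sc Monotone Counters} with $K=k+1$.
\end{theorem}

\begin{proof}
Let $F$ have variables $v_1,\ldots,v_n$; we may assume $k\le n$. We describe the true variables by a tuple $y\in[n]^k$. In $F$, replace each literal $v_a$ by $\bigvee_{i}(y_i=a)$ and each literal $\neg v_a$ by $\bigwedge_i(y_i\ne a)$. Take the conjunction of the result with the clauses $(y_i\ne a)\vee(y_j\ne a)$ for all $i<j$ and $a\in[n]$. The resulting formula $\Psi$ holds for some $y$ if and only if $(F,k)$ is a yes-instance.

Let $\Phi$ be the conjunction of $kn$ copies of $\Psi$, written as a binary tree. Number its leaves $1,\ldots,m$ from left to right, and note that $m\ge n$. Each leaf is a condition on one coordinate of $y$. For each leaf $\tau$, we define the following sets.
\begin{itemize}
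\item For $i\in[k]$, the set $A_{i,\tau}$ consists of the $a\in[m]$ such that $\tau$ is a condition on $y_i$ that fails for $y_i=\min(a,n)$.
\item The set $A_{k+1,\tau}$ consists of the leaves that do not excuse $\tau$.
\end{itemize}
Given counters $x_1,\ldots,x_{k+1}$, let $y(\tau)\in[n]^k$ have coordinates $\min(x_i(\tau),n)$. Then test $\tau$ is passed if and only if leaf $\tau$ holds for $y(\tau)$ or is excused by $x_{k+1}(\tau)$.

If $\Psi$ holds for $y$, let $x_i$ be constantly $y_i$ for $i\in[k]$, and let $x_{k+1}$ be the map from Lemma~\ref{lem:pointer}. All tests are passed.

Conversely, suppose that all tests are passed. Give each leaf $\tau$ its truth value under $y(\tau)$. By Lemma~\ref{lem:pointer}, $\Phi$ is true, and hence so is every copy of $\Psi$. As $\tau$ increases, $y(\tau)$ changes at most $k(n-1)<kn$ times. So it is constant on the leaves of some copy, and this constant tuple satisfies $\Psi$.
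\end{proof}

\section{Bandwidth of caterpillars}
\label{sec:bw}

We now prove the main theorem.

\begin{theorem}
\label{thm:main}
For every positive integer $t$, {\sc Bandwidth} is $W[t]$-hard on caterpillars with hair length at most three.
\end{theorem}

Throughout this section, we fix an instance of {\sc Monotone Counters}.

\paragraph{Some intuition}
One part of the spine, the floor, is forced to have edges of length exactly $B$. Its leaves divide the line into bins of prescribed capacities. Each counter is a strand of the spine that must run from the first bin to the last. A strand advances by at most one bin per step, so its delay can only grow, and this delay is the value of the counter. A test is a bin with room for only one marked vertex. We first describe this in terms of weights and bins, and then build the graph.

\subsection{Strands and bins}

Put $M=m(m+1)$, $\alpha=2K+1$, $\beta=K\alpha+1$ and $C=K\beta$. We have \emph{bins} $0,\ldots,M$, with \emph{capacities}
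\[
c_0=K\alpha,\qquad c_M=C,\qquad c_{\tau m}=1\ \ (\tau\in[m]),\qquad c_b=2K\ \text{ for all other $b$}.
\]
For each $i\in[K]$, \emph{strand} $i$ is a sequence of \emph{beads} $u_{i,1},\ldots,u_{i,M+m}$. The first bead has weight $\alpha$ and the last bead has weight $\beta$. For $\tau\in[m]$ and $a\in A_{i,\tau}$, bead $u_{i,\tau m+a}$ has weight $1$. All other beads have weight $0$.

A \emph{placement} assigns the beads to bins so that consecutive beads of a strand are in equal or adjacent bins, and the total weight in each bin $b$ is at most $c_b$. It is \emph{orderly} if each strand runs through the bins $0,\ldots,M$ in this order, with one or two beads in each.

\begin{lemma}
\label{lem:bins}
If the instance has a solution, then there is an orderly placement. If there is any placement, then the instance has a solution.
\end{lemma}

\begin{proof}
Extend a solution by $x_i(0)=1$ and $x_i(m+1)=m$. For $0\le\tau\le m+1$, put bead $u_{i,\tau m+x_i(\tau)}$ in bin $\tau m$. Between two successive such beads there are $m-1+x_i(\tau+1)-x_i(\tau)$ other beads, a number between $m-1$ and $2(m-1)$. Distribute them in order over the $m-1$ intermediate bins, one or two per bin. Bins $0$ and $M$ get weights $K\alpha$ and $K\beta$. For $\tau\in[m]$, bin $\tau m$ gets weight at most $1$, because test $\tau$ is passed. Every other bin gets weight at most $2K$.

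Now take any placement. Weight $\beta$ fits only in bin $M$, so the $K$ last beads are there and fill it. Among the other bins, weight $\alpha$ fits only in bin $0$, so all first beads are there. Hence every strand visits every bin. For $\tau\in[m]$, define $x_i(\tau)$ by letting $u_{i,\tau m+x_i(\tau)}$ be the first bead of strand $i$ in bin $\tau m$. The strand needs at least $\tau m$ steps to reach this bead, and at least $M-\tau m$ steps after it, so $1\le x_i(\tau)\le m$. It needs at least $m$ steps from this bead to its first bead in bin $(\tau+1)m$, so $x_i$ is non-decreasing. Finally, $c_{\tau m}=1$ implies that test $\tau$ is passed.
\end{proof}

\subsection{The turning point}

For $B\ge3$, the \emph{turning point} $T$ is the following variant of the gadget of Monien~\cite{Monien}. Take a path $q_3,q_2,q_1,o,r_1,r_2,r_3$. Give $B-2$ leaves to each of $q_1$, $o$ and $r_2$, and give $o$ in addition $B$ hairs of length three, the \emph{long hairs}. The \emph{level} of a vertex is its distance to $o$. The components of $T-o$ contribute to the levels as follows, so that each of the three levels has exactly $2B$ vertices.

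\begin{center}
\begin{tabular}{c|cccc}
level & long hairs & leaves of $o$ & component of $q_1$ & component of $r_1$\\ \hline
1 & $B$ & $B-2$ & $1$ & $1$\\
2 & $B$ & $0$ & $B-1$ & $1$\\
3 & $B$ & $0$ & $1$ & $B-1$
\end{tabular}
\end{center}

\begin{lemma}
\label{lem:turn}
\begin{enumerate}
\item[(a)] $T$ has a layout of bandwidth $B$ that ends with $q_3,r_3$.
\item[(b)] Let $G$ be a connected graph containing $T$, in which no vertex of $T$ except $q_3$ and $r_3$ has a neighbor outside $T$. In every layout of $G$ of bandwidth at most $B$, the vertices of $T$ occupy the first or the last $6B+1$ positions.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $o$ at $0$, and the $h$th long hair at $-h$, $-h-B$, $-h-2B$. Put $q_d$ at $dB-1$ and $r_d$ at $dB$. Put the leaves of $o$, $q_1$ and $r_2$ on $[1,B-2]$, $[B+1,2B-2]$ and $[2B+1,3B-2]$, respectively.

(b) Shift the layout so that $o$ is at $0$. The $2B$ vertices of level $d$ lie within distance $dB$ of $0$. By induction on $d$, they fill the positions $x$ with $(d-1)B<|x|\le dB$. So each side of $0$ has exactly $B$ vertices of each level. Every edge of $T-o$ has an end with $|x|>B$, so each component of $T-o$ lies on one side.

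Say the component of $q_1$ lies on the right. It has $B-1$ vertices of level 2, so at most one long hair lies on the right. That hair and $q_3$ supply at most two of the $B\ge3$ vertices of level 3 on the right. Hence the component of $r_1$ lies on the right too.

Thus $q_3$ and $r_3$ have positions larger than $2B$, and their neighbors outside $T$ have positions larger than $3B$. Each component of $G-T$ contains such a neighbor, and no edge can jump over $[-3B,3B]$. So all of $G-T$ lies to the right of $T$.
\end{proof}

\subsection{The caterpillar}

Put $s=4K+2$, $Q=5s+1$ and $B=CQ+s$. A vertex of \emph{weight} $w$ is a vertex with $wQ$ leaves. The caterpillar $G$ has the following parts.
\begin{itemize}
\item The turning point $T$.
\item The \emph{floor}, a path $p_0,\ldots,p_{3M+2}$ with $p_0=r_3$. For $0\le b\le M$, vertex $p_{3b}$ has weight $C-c_b$. For $0\le b<M$, vertex $p_{3b+2}$ has weight $2C$ and is called a \emph{gate}. The last vertex $p_{3M+2}$ has $2B-1$ leaves. Together with its $2B$ neighbors it forms the \emph{barrier}.
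\item The strands. Each bead is a vertex with the weight given above, and consecutive beads are joined by a path of three edges. For $i<K$, an edge joins the first beads of strands $i$ and $i+1$ if $i$ is odd, and their last beads if $i$ is even.
\item The \emph{filler}, a path whose first vertex is adjacent to $q_3$ and whose last vertex is adjacent to the last bead of strand $1$. It is the shortest nonempty path that gives $G$ at least $(3M+9)B+1$ vertices.
\end{itemize}
The floor, the path $r_3,\ldots,q_3$, the filler and the strands together form a single path. With this path as spine, $G$ is a caterpillar with hair length at most three.

For $0\le j\le 3M$, we call the interval $[jB,(j+1)B-1]$ \emph{cell} $j$, and we say that its position $jB+h$ has \emph{offset} $h$.

\begin{lemma}
\label{lem:forward}
If there is an orderly placement, then $G$ has bandwidth at most $B$.
\end{lemma}

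\begin{proof}
We lay out $G$ on $[-6B,(3M+3)B]$. Put $T$ on $[-6B,0]$ as in Lemma~\ref{lem:turn}(a), so $q_3$ is at $-1$ and $p_0$ is at $0$. Put each $p_j$ at $jB$, and the leaves of $p_{3M+2}$ on the remaining positions of $[(3M+1)B,(3M+3)B]$. The other vertices go into the cells. In every cell, we reserve offset $1$ for the filler, the four offsets $4i-2,\ldots,4i+1$ for strand $i$, and the $CQ$ offsets $s,\ldots,B-1$ for leaves.

\emph{Strands.} A bead in bin $b$ goes to cell $3b$. The two vertices between it and the next bead also go to cell $3b$ if that bead is in bin $b$, and to cells $3b+1$ and $3b+2$ otherwise. So strand $i$ runs through the cells in order, with one or four vertices in each. Put these on the offsets of the strand, with the last one at offset $4i+1$. An edge of the strand either stays in a cell, or goes from offset $4i+1$ to an offset at most $4i+1$ in the next cell. In both cases its length is at most $B$. An edge between two strands stays in cell $0$ or in cell $3M$.

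\emph{Leaves.} The beads in bin $b$ and $p_{3b}$ have total weight at most $C$, so their leaves fit in their own cell $3b$. The $2CQ$ leaves of the gate $p_{3b+2}$ go to cells $3b+1$ and $3b+2$, on either side of the gate.

\emph{Filler.} The positions that are still unused all lie in cells, and they include offset $1$ of every cell. By its definition, the filler has exactly as many vertices as there are unused positions. Put it on them in increasing order. Its edges then have length at most $B$. It starts at position $1$, at distance two from $q_3$, and it ends in cell $3M$, which contains the last bead of strand $1$.
\end{proof}

\begin{lemma}
\label{lem:backward}
If $G$ has bandwidth at most $B$, then there is a placement.
\end{lemma}

\begin{proof}
Let $g$ be a layout of bandwidth at most $B$. By Lemma~\ref{lem:turn}(b), we can reflect and shift it so that $T$ occupies $[-6B,0]$ and all other positions are positive.

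We first show that the floor is stretched. The barrier fills the $2B+1$ positions around $p_{3M+2}$, and no edge can jump over these. The rest of $G$ is connected and contains $T$, so the barrier is at the right end of the layout. As $G$ has at least $(3M+9)B+1$ vertices, we get $g(p_{3M+2})\ge(3M+2)B$. But $g(p_0)\le0$, and the floor has $3M+2$ edges. Hence $g(p_j)=jB$ for all $j$, and every vertex outside $T$ and the barrier lies in a cell.

Assign a bead $u$ to bin $b$ if it lies in cell $3b-1$, $3b$ or $3b+1$, that is, if $b=\lfloor(g(u)+B)/(3B)\rfloor$. The positions of consecutive beads differ by at most $3B$, so their bins differ by at most one.

Let $\lambda$ be the total weight of the beads in bin $b$, and suppose first that $0<b<M$. The five cells $3b-2,\ldots,3b+2$ contain all leaves of these beads, of $p_{3b}$, and of the gates $p_{3b-1}$ and $p_{3b+2}$. (For the last gate, note that position $(3b+3)B$ is taken by the floor.) Therefore
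\[
(\lambda+C-c_b+4C)\,Q\ \le\ 5B\ =\ 5CQ+5s .
\]
So $(\lambda-c_b)Q\le5s<Q$, and thus $\lambda\le c_b$. For $b\in\{0,M\}$, only three of the five cells and one of the two gates exist. The count then reads $(\lambda+C-c_b+2C)Q\le3CQ+3s$, and again $\lambda\le c_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:bins}, \ref{lem:forward} and~\ref{lem:backward}, the instance of {\sc Monotone Counters} has a solution if and only if $G$ has bandwidth at most $B$. The caterpillar is built in polynomial time, and $B=O(K^4)$ depends only on $K$. Theorems~\ref{thm:df} and~\ref{thm:counters} complete the proof.
\end{proof}

\section{Hardness for XNLP}
\label{sec:xnlp}

Section~\ref{sec:bw} also gives the stronger hardness result of~\cite{BGNS}, if we start from the counter machines of that paper. Nothing above depends on this section.

Such a machine has $k$ counters with values in $[0,n]$, all initially $0$, and a sequence of $r$ checks $(i,a,i',a')$. All numbers are given in unary. Before each check, the counters may be increased arbitrarily within their range. The check fails if counter $i$ has value $a$ and counter $i'$ has value $a'$. Deciding whether some run passes all checks is XNLP-complete under parameterized logspace reductions, with parameter $k$~\cite{BGNS}.

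\begin{corollary}[\cite{BGNS}]
{\sc Bandwidth} is XNLP-hard on caterpillars with hair length at most three.
\end{corollary}

\begin{proof}
Take $K=k+1$ and $m=\max(r,n+1)$. Let $x\in[m]$ stand for the value $\min(x-1,n)$, and let $S_a$ be the set of $x$ that stand for $a$. Suppose the $\tau$th check is $(i,a,i',a')$. If $i\ne i'$, put $A_{i,\tau}=S_a$ and $A_{i',\tau}=S_{a'}$. If $i=i'$, put $A_{i,\tau}=S_a\cap S_{a'}$ and $A_{K,\tau}=[m]$. All other sets are empty. Test $\tau$ then fails exactly when check $\tau$ does, so this instance of {\sc Monotone Counters} is equivalent to the machine. Both this instance and the caterpillar $G$ can be written down with a constant number of polynomially bounded indices, and hence in logarithmic space.
\end{proof}

\section{Conclusions}
\label{sec:concl}

We have reproved that {\sc Bandwidth} is $W[t]$-hard for all $t$ on caterpillars with hair length at most three. The reduction accepts formulas of any depth, so it also shows hardness for $W[\mathrm{SAT}]$ directly. The proof bypasses {\sc Weighted Path Emulation}, and we have not revisited the results of~\cite{Bod} on that problem or on {\sc Directed Bandwidth}.

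Theorem~\ref{thm:counters} does not involve graphs. It may give equally short proofs of $W[t]$-hardness for other problems in which a few chains advance along a common line, such as problems in scheduling.

\end{document}
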